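\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\partial}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Leaf-wise intersection points from non-displaceability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a compact subset of an arbitrary symplectic manifold. We show that, unless $K$ is stably displaceable, every Hamiltonian diffeomorphism returns some point of $K$ to $K$ with all of its conserved quantities unchanged. This produces leaf-wise intersection points on Zoll hypersurfaces, on regular coisotropic submanifolds, and on singular levels of moment maps. On a general hypersurface of contact type we find approximate leaf-wise intersection points. Two examples mark the limits of these results. A strictly convex sphere containing the Clifford torus in $\CC P^n$ need not have a leaf-wise intersection point, and without the contact condition even approximate ones can fail to exist. The proofs use no holomorphic curves.
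\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a particle moves on an energy surface $\Sigma$, and that an outside force briefly takes control of it. The net effect of the force is a Hamiltonian diffeomorphism $\phi$. Moser asked in \cite{moser} whether some particle is put back on the trajectory from which it was taken. That is, he asked for a point $x\in\Sigma$ such that $\phi(x)$ lies on the characteristic leaf through $x$. Such an $x$ is a \emph{leaf-wise intersection point} of $\phi$, and the definition applies to any coisotropic submanifold. An observer who can only take measurements would ask a weaker question: is there a particle for which no conserved quantity has changed?

Moser found leaf-wise intersection points for $C^1$-small perturbations. Hofer treated perturbations of small energy on hypersurfaces of restricted contact type in $\RR^{2n}$ \cite{hofer}, and Ziltener treated $C^0$-small flows on any closed coisotropic submanifold \cite{ziltener-c0}. Ginzburg--G\"urel showed that small energy does not suffice on a general hypersurface \cite{gg}.

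This paper concerns the global problem, in which $\phi$ is unrestricted. Each previous result that we know pairs a geometric hypothesis on $\Sigma$ with a Floer theory suited to it. Albers--Frauenfelder used Rabinowitz Floer homology on hypersurfaces of restricted contact type \cite{af}. Ziltener, and recently Gironella--Zhang, used Lagrangian Floer theory on coisotropic submanifolds whose leaves form a fibration \cite{ziltener-reg,gz}. The closest result is due to Venkatesh \cite[Theorem 2]{venkatesh}. She considers a contact-type hypersurface in a monotone manifold, containing a monotone Lagrangian with non-zero Floer homology, and finds a leaf-wise intersection point for every $\phi$ provided that the Reeb flow is Zoll. We determine which of these hypotheses are needed, and what remains true without them.

Throughout, $(E,\Omega)$ is any symplectic manifold without boundary, and Hamiltonian diffeomorphisms are generated by compactly-supported Hamiltonians. A compact set $K\subset E$ is \emph{stably displaceable} if, for some $N\geq 0$, a Hamiltonian diffeomorphism of $E\times T^*\TT^N$ moves $K\times\TT^N$ off itself; compare \cite{ep-rigid,kawasaki}. A \emph{conserved quantity} of $K$ is a function $f\in C^\infty_c(E)$ whose Hamiltonian flow preserves $K$. If $K$ is a closed coisotropic submanifold, these are exactly the functions that are constant on each leaf.

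\begin{theorem}\label{thm:main}
Let $K\subset E$ be a compact set that is not stably displaceable. For every Hamiltonian diffeomorphism $\phi$ there is a point $x\in K$ such that $\phi(x)\in K$ and
\[
f(\phi(x))=f(x)\quad\text{for all conserved quantities $f$ of $K$.}
\]
\end{theorem}

\begin{remark}\label{rmk:hyp}
The hypothesis passes to larger sets. It holds if $E$ is monotone, closed or convex at infinity, and $K$ contains a closed monotone Lagrangian $L$ with $HF^*(L,\gamma)\neq0$ for some local system $\gamma$. Indeed, $L\times\TT^N$ then has non-zero Floer homology by the K\"unneth formula. It also holds for heavy subsets of closed monotone manifolds, since heaviness obstructs displacement and is preserved by products \cite{ep-rigid}. Any other obstruction to stable displacement serves equally well.
\end{remark}

When conserved quantities distinguish the leaves, we obtain Moser's conclusion, together with a converse.

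\begin{corollary}\label{cor:zoll}
Let $\Sigma\subset E$ be a closed coisotropic submanifold whose leaves are the fibers of a smooth fibration, or the orbits of a smooth action of a compact Lie group. The following are equivalent.
\begin{enumerate}
\item $\Sigma$ is not stably displaceable.
\item For every $N\geq0$, every Hamiltonian diffeomorphism of $E\times T^*\TT^N$ has a leaf-wise intersection point on $\Sigma\times\TT^N$.
\end{enumerate}
\end{corollary}

Taking $N=0$ and using Remark \ref{rmk:hyp} recovers Venkatesh's theorem. Monotonicity, the contact condition, and the Lagrangian itself matter only as a way to verify (1). In particular, her conjecture on the distinguished circle subbundles of negative line bundles \cite[Conjecture 1]{venkatesh} reduces to showing that they are not stably displaceable.

Theorem \ref{thm:main} also applies to singular sets. The points in the next statement are the relative fixed points studied, for invariant Hamiltonians, by Cieliebak--Gaio--Salamon \cite{cgs}.

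\begin{corollary}\label{cor:moment}
Let a compact Lie group $G$ act on $E$ with equivariant moment map $\mu$. Suppose that $\mu^{-1}(0)$ is compact and not stably displaceable. For every Hamiltonian diffeomorphism $\phi$, equivariant or not, there is $x\in\mu^{-1}(0)$ with $\phi(x)\in G\cdot x$.
\end{corollary}

\begin{example}
Let $G$ be any subtorus of the standard torus acting on $\CC P^n$. The Clifford torus has non-zero Floer homology \cite{cho}, so Corollary \ref{cor:moment} applies to the level of the $G$-moment map that contains it. This level may be singular.
\end{example}

A chaotic flow has few conserved quantities. For such flows the next theorem says more. We write $|\cdot|$ for the maximum norm on $\RR^k$.

\begin{theorem}\label{thm:levels}
Let $U\subset E$ be open, and let $H=(H_1,\dots,H_k):U\to\RR^k$ have Poisson-commuting components. Assume that $\{|H|\leq\epsilon\}$ is compact for some $\epsilon>0$, and let $\psi^t$, $t\in\RR^k$, be the joint flow on this set. Suppose that $H^{-1}(0)$ is not stably displaceable. For every Hamiltonian diffeomorphism $\phi$ there is $C>0$ such that, for each $T>C/\epsilon$, the equation
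\[
\phi(x)=\psi^t(x)
\]
has a solution with $|t|\leq T$ and $|H(x)|\leq C/T$.
\end{theorem}

For $k=1$, leaf-wise intersection points therefore occur on levels arbitrarily close to $H^{-1}(0)$. This removes the contact and monotonicity assumptions from \cite[Corollary 2]{venkatesh} and adds a rate. If the contact condition does hold, we can return to the original level.

\begin{corollary}\label{cor:contact}
Let $\Sigma\subset E$ be a closed hypersurface of contact type that is not stably displaceable, with Reeb flow $\psi^t$. Fix a metric on $E$ and a Hamiltonian diffeomorphism $\phi$. There is $C>0$ such that, for all large $T$, some $x\in\Sigma$ and $t\in[-T,T]$ satisfy
\[
\dist\big(\phi(x),\psi^t(x)\big)\leq C/T.
\]
\end{corollary}

We thus have three conclusions on an energy surface that is not stably displaceable. Some particle always keeps its conserved quantities. If the surface has contact type, particles return arbitrarily close to their trajectories. If the flow is periodic, some particle returns exactly. Neither of the last two hypotheses can be dropped, even in the presence of a Floer-essential Lagrangian. The Zoll condition is described in \cite{venkatesh} as a technical requirement; without it, the theorem there is false.

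\begin{theorem}\label{thm:convex}
For every $n\geq2$, the standard open symplectic ball $\CC P^n\setminus\CC P^{n-1}$ contains a strictly convex real-analytic sphere $\Sigma^{2n-1}$ such that $\Sigma$ contains the Clifford torus and some element of $PU(n+1)$ has no leaf-wise intersection point on $\Sigma$.
\end{theorem}

\begin{theorem}\label{thm:robust}
There are a linear symplectic four-torus $E$, a closed smooth hypersurface $\Sigma\subset E$ containing a linear Lagrangian torus, a Hamiltonian diffeomorphism $\phi$, and $\delta>0$ such that
\[
\dist\big(\phi(x),y\big)\geq\delta\quad\text{whenever $x$ and $y$ lie on the same leaf of $\Sigma$.}
\]
In particular, no map that is $C^0$-close to $\phi$ has a leaf-wise intersection point on $\Sigma$.
\end{theorem}

\begin{remark}
The existence results are qualitative. They do not count intersection points, and the number of stabilizations in the proofs is large. They say nothing about perturbations of small energy on a stably displaceable set. They also do not recover the exact leaf-wise intersection points that \cite{af} finds on hypersurfaces of restricted contact type.
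\end{remark}

Several ideas in the proofs have precedents. Leaf-wise intersections were studied in the product of $E$ with itself by Ginzburg \cite{ginzburg}. The use of an extra circle to displace a set goes back to Polterovich; see \cite[Chapter 6]{polterovich} and \cite[Lemma 1.11]{ms}. Cutting a set along a function that commutes with it is the principle behind the non-displaceable fiber theorem of Entov--Polterovich \cite{ep-quasi} and Varolgunes' Mayer--Vietoris sequence \cite{varolgunes}. Proposition \ref{prop:cut} is a geometric version of that principle. The subdivision of time in Proposition \ref{prop:fold} is in the spirit of Chaperon's broken geodesics \cite{chaperon}.

\subsection{Outline of paper}
Section \ref{sec:families} expresses stable displacement in terms of families of Hamiltonians. Section \ref{sec:sketch} states the two main propositions and explains how they fit together. We prove them, along with Theorem \ref{thm:main} and its corollaries, in Section \ref{sec:main}. Section \ref{sec:levels} contains the proofs of Theorem \ref{thm:levels} and Corollary \ref{cor:contact}. The examples of Theorems \ref{thm:convex} and \ref{thm:robust} are built in Section \ref{sec:examples}.

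\section{Families of Hamiltonians and stable displacement}
\label{sec:families}

Our sign convention is $dF=\Omega(-,X_F)$, and $\TT^N=(\RR/2\pi\ZZ)^N$. A \emph{family} on a symplectic manifold $M$ is a smooth function
\[
F:[0,1]\times M\times\TT^N\to\RR,\qquad (t,z,\theta)\mapsto F_t(z,\theta),
\]
such that, for each $\theta$, the Hamiltonian flow of $F_t(-,\theta)$ exists up to time one. Let $A,B\subset M$. A \emph{critical path} of $F$ from $A$ to $B$ is a parameter $\theta$ together with a trajectory $z(t)$ of $F_t(-,\theta)$ satisfying
\begin{equation}\label{eq:critical}
z(0)\in A,\qquad z(1)\in B,\qquad \int_0^1(\dd_\theta F_t)(z(t),\theta)\,dt=0\in\RR^N.
\end{equation}

These conditions are unaffected by a reparametrization of time, which replaces $F_t$ by $\sigma'(t)F_{\sigma(t)}$. We may therefore run finitely many families with the same parameter space one after another. The result is piecewise smooth in $t$, and it becomes smooth if $\sigma$ is chosen to pause at the break points. The integral in (\ref{eq:critical}) is the sum of the integrals over the stages.

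\begin{lemma}\label{lem:family}
Let $K\subset E$ be compact. If some family on $E$ has no critical path from $K$ to $K$, then $K$ is stably displaceable.
\end{lemma}

\begin{proof}
Regard the family $F$ as a Hamiltonian on $E\times T^*\TT^N$ that does not depend on the momentum $p\in\RR^N$. Along its flow $\theta$ is constant, the $E$-component follows $F_t(-,\theta)$, and $p$ changes, up to sign, by the integral in (\ref{eq:critical}). A point of $K\times\TT^N$ thus lands in $K\times\TT^N$ at time one exactly when it starts a critical path from $K$ to $K$. Hence the flow displaces $K\times\TT^N$. Finally, cut off $F$ outside a neighborhood of the compact set swept out by $K\times\TT^N$.
\end{proof}

Let $E^-$ denote $E$ with the form $-\Omega$. In $E\times E^-$ we write
\[
\Delta=\{(x,x)\},\qquad \Gr(\phi)=\{(x,\phi(x))\}.
\]
A family on $E\times E^-$ is \emph{split} if it has the form $A_t(x,\theta)+B_t(y,\theta)$.

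\begin{lemma}\label{lem:split}
If some split family on $E\times E^-$ has no critical path from $K\times K$ to $\Delta$, then $K$ is stably displaceable.
\end{lemma}

\begin{proof}
Trajectories of the split family satisfy $\dot x=X_{A_t}$ and $\dot y=-X_{B_t}$. Let $F$ be the family on $E$ that first runs $A_t$ and then runs $B_{1-t}$. A trajectory of $F$ consists of a path $x(t)$ followed by a path $y(1-t)$, where $(x(t),y(t))$ is a trajectory of the split family with $x(1)=y(1)$. It goes from $K$ to $K$ exactly when $(x(0),y(0))\in K\times K$. The integrals in (\ref{eq:critical}) agree. So $F$ has no critical path from $K$ to $K$, and Lemma \ref{lem:family} applies.
\end{proof}

\section{Auxiliary Hamiltonians and a proof sketch}
\label{sec:sketch}

Suppose that the conclusion of Theorem \ref{thm:main} fails for $\phi$. Then finitely many conserved quantities $f_1,\dots,f_m$ suffice to distinguish $x$ from $\phi(x)$ whenever both lie in $K$. The $f_i$ need not commute, so they cannot be used together to cut $K$ into pieces. On $E\times E^-$, however, they combine into the single Hamiltonian
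\[
d(x,y)=\sum_{i=1}^m\big(f_i(x)-f_i(y)\big)^2 .
\]
Its flow preserves $K\times K$. The part of $K\times K$ where $d>0$ already misses $\Delta$, and the part where $d$ is small is moved off $\Delta$ by $\phi\times\mathrm{id}$. The proof has two steps.

The first step uses one circle parameter to treat these two parts separately. We state it for a function whose flow need not preserve $K\times K$, as this will also give Theorem \ref{thm:levels}.

\begin{proposition}\label{prop:cut}
For every Hamiltonian diffeomorphism $\phi$ there is $S>0$ with the following property. Let $K\subset E$ be compact, let $u:E\times E^-\to[0,1]$ be a smooth function with complete Hamiltonian flow $\phi_u^s$, and set
\[
K_u=\bigcup_{|s|\leq S}\phi_u^s(K\times K).
\]
If $u=0$ on $K_u\cap\Delta$ and $u=1$ on $K_u\cap\Gr(\phi)$, then some family on $E\times E^-$ has no critical path from $K\times K$ to $\Delta$.
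\end{proposition}

This family is not split. The second step makes it split, by adding parameters through which the two factors communicate.

\begin{proposition}\label{prop:fold}
Let $K\subset E$ be compact. If some family on $E\times E^-$ has no critical path from $K\times K$ to $\Delta$, then $K$ is stably displaceable.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Separating the two parts}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Let $\phi_r$, $r\in[0,1]$, be an isotopy from the identity to $\phi$, generated by a compactly-supported Hamiltonian $F_r$. Fix disjoint closed arcs $I_0,I_1\subset\TT^1$ with non-empty interiors, and a smooth function $\beta:\TT^1\to[0,1]$ equal to $i$ on $I_i$. For $i=0,1$ choose a smooth function $w_i:\TT^1\to\RR$ with
\[
w_i'\geq1\quad\text{outside } I_i .
\]
This is possible because $w_i'$ may be very negative inside $I_i$. Choose
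\[
\Lambda>\max|\beta'|\cdot\max|F|,\qquad S=\Lambda\max|w_0-w_1|.
\]

The family has two stages. The first runs the Hamiltonian
\[
\Lambda\big(u\,w_0(\theta)+(1-u)\,w_1(\theta)\big)
\]
for unit time. Its time-one map is the flow of $u$ for time $\Lambda(w_0-w_1)(\theta)$. It therefore preserves $u$ and takes a point of $K\times K$ to a point $(x,y)\in K_u$. Its contribution to (\ref{eq:critical}) is $\Lambda(uw_0'+(1-u)w_1')$, where $u=u(x,y)$.

The second stage runs $\beta(\theta)F_{\beta(\theta)r}$ on the first factor, for $r\in[0,1]$. It takes $(x,y)$ to $(\phi_\beta(x),y)$, where $\beta=\beta(\theta)$. Since $dF_r(X_{F_r})=0$, its contribution to (\ref{eq:critical}) is
\[
\beta'\int_0^1\frac{d}{dr}\Big(r\,F_{\beta r}\big(\phi_{\beta r}(x)\big)\Big)\,dr=\beta'\,F_\beta(\phi_\beta(x)).
\]
A critical path from $K\times K$ to $\Delta$ thus gives $\theta$ and $(x,y)\in K_u$ with
\begin{equation}\label{eq:cut}
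y=\phi_\beta(x),\qquad \Lambda\big(uw_0'+(1-u)w_1'\big)+\beta'F_\beta(y)=0 .
\end{equation}
There are three cases.
\begin{enumerate}
\item If $\theta\notin I_0\cup I_1$, the first term in the second equation is at least $\Lambda$, while $|\beta'F_\beta(y)|<\Lambda$.
\item If $\theta\in I_0$, then $\beta=\beta'=0$. So $(x,y)\in\Delta$ and $u=0$. The left side equals $\Lambda w_1'>0$.
\item If $\theta\in I_1$, then $\beta=1$ and $\beta'=0$. So $(x,y)\in\Gr(\phi)$ and $u=1$. The left side equals $\Lambda w_0'>0$.
\end{enumerate}
Each case contradicts (\ref{eq:cut}).
\end{proof}

\subsection{Splitting a family}

\begin{proof}[Proof of Proposition \ref{prop:fold}]
Let $G_t(x,y,\theta)$ be the given family, taken to be smooth in $t$. We first change its form without changing its critical paths.

As $\theta$ varies, the trajectories that start in $K\times K$ fill a compact set. Choose a compact $D\subset E$ such that this set lies in the interior of $D\times D$. Choose a compactly-supported smooth map
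\[
a=(a_1,\dots,a_m):E\to\RR^m
\]
that embeds a neighborhood of $D$ in the cube $(0,\pi)^m$. Using a tubular neighborhood of the image and cut-off functions, we find a smooth function $\Gamma_t(\alpha,y,\theta)$ of $\alpha\in\RR^m$ that is $\pi$-periodic in each $\alpha_j$, is compactly supported in $y$, and satisfies
\begin{equation}\label{eq:gamma}
G_t(x,y,\theta)=\Gamma_t(a(x),y,\theta)
\end{equation}
for $x,y\in D$. The two sides of (\ref{eq:gamma}) have the same trajectories starting in $K\times K$, and the same $\theta$-derivatives along them. We may therefore assume that (\ref{eq:gamma}) holds everywhere. The trajectories of $G$ are then the solutions of
\begin{equation}\label{eq:limitode}
\dot x=\sum_{j=1}^m(\dd_{\alpha_j}\Gamma_t)(a(x),y,\theta)\,X_{a_j}(x),\qquad
\dot y=-X_{\Gamma_t(a(x),-,\theta)}(y).
\end{equation}

Let $R$ be a positive integer, and divide $[0,1]$ into $R^3$ intervals $J_i$ of equal length. For each interval introduce a new parameter $\alpha^i\in\TT^m$. Define a split family, with parameters $\theta$ and all the $\alpha^i$, by
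\[
G^R_t=R\sum_{j=1}^m\cos\big(a_j(x)-\alpha^i_j\big)+\Gamma_t(\alpha^i,y,\theta),\qquad t\in J_i .
\]
By Lemma \ref{lem:split}, it suffices to show that some $G^R$ has no critical path from $K\times K$ to $\Delta$. Assume instead that each $G^R$ has one, written $(x(t),y(t))$.

All of these paths lie in one compact set, because $a$ and $\Gamma$ are compactly supported in $x$ and $y$ respectively. Fix a metric on $E$. The constants implicit below do not depend on $R$, $i$, or $t$. On $J_i$ we have
\begin{equation}\label{eq:ode}
\dot x=-\sum_{j=1}^mR\sin\big(a_j(x)-\alpha^i_j\big)X_{a_j}(x),\qquad \dot y=-X_{\Gamma_t(\alpha^i,-,\theta)}(y),
\end{equation}
so $\dot x=O(R)$ and $\dot y=O(1)$. The $\alpha^i_j$-component of (\ref{eq:critical}) says that the function
\[
e_j(t)=R\sin\big(a_j(x(t))-\alpha^i_j\big)+(\dd_{\alpha_j}\Gamma_t)(\alpha^i,y(t),\theta)
\]
has mean zero on $J_i$. Its derivative is $O(R^2)$ and $J_i$ has length $R^{-3}$. Therefore
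\begin{equation}\label{eq:small}
e_j(t)=O(1/R)\quad\text{on }J_i .
\end{equation}
Since $\dd_{\alpha_j}\Gamma$ is bounded, (\ref{eq:small}) gives $\sin(a_j(x(t))-\alpha^i_j)=O(1/R)$. That is,
\[
\alpha^i\equiv a(x(t))+O(1/R)\pmod{\pi\ZZ^m}.
\]
As $\Gamma$ is $\pi$-periodic, replacing $\alpha^i$ by $a(x(t))$ in any first derivative of $\Gamma$ causes an error of $O(1/R)$.

Substitute (\ref{eq:small}) into (\ref{eq:ode}) and make this replacement. We find that $(x(t),y(t))$ satisfies (\ref{eq:limitode}) up to an error of $O(1/R)$. In the same way, the $\theta$-component of (\ref{eq:critical}) becomes
\[
\int_0^1(\dd_\theta G_t)(x(t),y(t),\theta)\,dt=O(1/R).
\]
In particular, the velocities are bounded independently of $R$. By the Arzel\`a--Ascoli theorem, along a subsequence $R\to\infty$ the paths converge uniformly and the parameters $\theta$ converge. The limit solves (\ref{eq:limitode}), starts in $K\times K$, ends in $\Delta$, and has vanishing integral in (\ref{eq:critical}). It is a critical path of $G$, contrary to hypothesis.
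\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:invariant}
Let $f_1,\dots,f_m$ be conserved quantities of a compact set $K$, and let $c_1(s),\dots,c_m(s)$ be smooth functions. A solution of $\dot x=\sum_i c_i(s)X_{f_i}(x)$ that starts in $K$ remains in $K$.
\end{lemma}

\begin{proof}
Divide time into steps of length $h$. On the step beginning at $s$, apply in turn the flows of the $f_i$ for times $hc_i(s)$. Each step preserves $K$, and it agrees with the true flow up to $O(h^2)$. The resulting points converge to the solution as $h\to0$, and $K$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that no point $x$ as in the theorem exists. Then at each point $(x,y)$ of the compact set $(K\times K)\cap\Gr(\phi)$, some conserved quantity satisfies $f(x)\neq f(y)$. By compactness there are conserved quantities $f_1,\dots,f_m$ and $\delta>0$ such that
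\[
d(x,y)=\sum_{i=1}^m\big(f_i(x)-f_i(y)\big)^2\geq\delta\quad\text{on }(K\times K)\cap\Gr(\phi).
\]
Choose a smooth $\chi:\RR\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[\delta,\infty)$, and put $u=\chi\circ d$.

Each of the two components of $X_u$ is a combination of the compactly-supported vector fields $X_{f_i}$ with bounded smooth coefficients. So the flow of $u$ is complete. Applying Lemma \ref{lem:invariant} to each component of a trajectory shows that it preserves $K\times K$. Thus $K_u=K\times K$. Moreover $u=0$ on $\Delta$ and $u=1$ on $K_u\cap\Gr(\phi)$. By Propositions \ref{prop:cut} and \ref{prop:fold}, $K$ is stably displaceable, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zoll}]
The vector field $X_f$ is tangent to $\Sigma$ exactly when $df$ vanishes on $(T\Sigma)^\Omega$, that is, when $f$ is constant on leaves. Smooth functions on $\Sigma$ that are constant on leaves separate the leaves. For a fibration, pull back functions from the base; for a compact group, average a function equal to $0$ on one orbit and $1$ on another. Such functions extend to elements of $C_c^\infty(E)$.

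Assume (1). The leaves of $\Sigma\times\TT^N$ are the products of the leaves of $\Sigma$ with $\TT^N$, so conserved quantities separate them as well. The set $\Sigma\times\TT^N$ is not stably displaceable, and Theorem \ref{thm:main} gives (2). Conversely, a Hamiltonian diffeomorphism that displaces $\Sigma\times\TT^N$ has no leaf-wise intersection point on it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moment}]
The flow of a $G$-invariant function preserves $\mu$. Every $G$-invariant function in $C_c^\infty(E)$ is therefore a conserved quantity of $\mu^{-1}(0)$. These functions separate orbits, so the point given by Theorem \ref{thm:main} satisfies $\phi(x)\in G\cdot x$.
\end{proof}

\section{Other hypersurfaces}
\label{sec:levels}

When there are too few conserved quantities, averaging along the flow produces a function that is almost conserved. Proposition \ref{prop:cut} only follows the flow of $u$ for a bounded time, so this is enough.

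\begin{proof}[Proof of Theorem \ref{thm:levels}]
Let $S$ be the constant of Proposition \ref{prop:cut} and set $C=2S+1$. Fix $T>C/\epsilon$ and put
\[
K=H^{-1}(0),\qquad W=\{|H|\leq C/T\},\qquad V=\{|H|<\epsilon\}.
\]
Then $W$ is a compact subset of the open set $V$, and both are invariant under $\psi^t$. Suppose that $\phi(x)\neq\psi^t(x)$ for all $x\in W$ and $|t|\leq T$.

The group $\RR^{2k}$ acts on $V\times V$ by $(\psi^t,\psi^{t'})$. Let
\[
Q=[-T/4,T/4]^{2k},\qquad A_0=\Delta\cap(W\times W),\qquad A_1=\Gr(\phi)\cap(W\times W).
\]
The compact sets $Q\cdot A_0$ and $Q\cdot A_1$ are disjoint. Indeed, an equality
\[
(\psi^{t_1}(z),\psi^{t_2}(z))=(\psi^{t_3}(x),\psi^{t_4}(\phi(x)))
\]
with all $|t_i|\leq T/4$ would give $\phi(x)=\psi^{t}(x)$ for $t=t_2-t_4+t_3-t_1$, and $|t|\leq T$. Choose a smooth $v:V\times V\to[0,1]$ equal to $i$ on $Q\cdot A_i$, and define
\[
\bar u(x,y)=\frac1{\operatorname{vol}Q}\int_Qv\big(\psi^t(x),\psi^{t'}(y)\big)\,dt\,dt'.
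\]
Then $\bar u=i$ on $A_i$. The derivative of $\bar u$ along one of the $2k$ generators of the action is $2/T$ times the difference of the averages of $v$ over two opposite faces of $Q$. Hence the Poisson brackets of $\bar u$ with the functions $H_j(x)$ and $H_j(y)$ have absolute value at most $2/T$.

Let $u$ be the product of $\bar u$ with a cut-off function that is compactly supported in $V\times V$ and equals $1$ near $W\times W$. Consider a trajectory of $u$ starting in $K\times K$. As long as it stays in $W\times W$, each $H_j(x)$ and $H_j(y)$ changes at rate at most $2/T$. Since $2S/T<C/T$, it cannot leave $W\times W$ within time $S$, in either direction. So $K_u\subset W\times W$. It follows that $u=0$ on $K_u\cap\Delta$ and $u=1$ on $K_u\cap\Gr(\phi)$. Propositions \ref{prop:cut} and \ref{prop:fold} show that $K$ is stably displaceable, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:contact}]
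Let $\lambda$ be the contact form, and identify a neighborhood of $\Sigma$ with $(-2\epsilon,2\epsilon)\times\Sigma$, with $\Omega=d((1+r)\lambda)$. The flow of $H=r$ is $(r,x)\mapsto(r,\psi^t(x))$. For large $T$, Theorem \ref{thm:levels} gives $x\in\Sigma$, $|t|\leq T$ and $r=O(1/T)$ with
\[
\phi(r,x)=(r,\psi^t(x)).
\]
As $\phi$ is Lipschitz near $\Sigma$, the distance from $\phi(0,x)$ to $(0,\psi^t(x))$ is $O(|r|)$.
\end{proof}

\section{Lagrangians without leaf-wise intersection points}
\label{sec:examples}

\subsection{A convex sphere}

The idea is to place a sphere on one side of a mirror in $\CC P^n$, touching it along the Clifford torus.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Normalize the Fubini--Study form so that lines have area one, and let
\[
I_j=\frac{|z_j|^2}{|z_0|^2+\dots+|z_n|^2},\qquad c=\frac1{n+1}.
\]
The Clifford torus is $L=\{I_0=\dots=I_n=c\}$. The set $\{z_0\neq0\}$ is the standard ball $\{\pi|w|^2<1\}\subset\CC^n$, with $I_j=\pi|w_j|^2$ for $j\geq1$. In these coordinates the function $\ell=I_1-I_0$ equals $2I_1+I_2+\dots+I_n-1$. Define a polynomial on $\CC^n$ by
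\[
H=\ell+\sum_{j=1}^n(I_j-c)^2,\qquad \Sigma=\{H=0\}.
\]
Since $1-2c>0$, the function $H$ is the sum of a positive-definite quadratic form, the convex function $\sum I_j^2$, and the negative constant $nc^2-1$. So $\Sigma$ is a strictly convex real-analytic sphere.

On $\Sigma$ we have $\ell\leq0$, with equality exactly on $L$, and $L\subset\Sigma$. The sphere lies in the open ball. Indeed, $\ell\leq0$ and $I_1+\dots+I_n\geq1$ together force $\ell=0$ and $I_1=0$, whereas $I_1=c$ on $L$.

Now let
\[
\phi[z_0:z_1:z_2:z_3:\dots]=[z_1:z_0:iz_2:z_3:\dots].
\]
This is an element of the connected group $PU(n+1)$, so it is Hamiltonian. It satisfies $\ell\circ\phi=-\ell$. If both $x$ and $\phi(x)$ lie in $\Sigma$, then $\ell(x)=0$, and so $x\in L$.

Along $L$ we have $dH=d\ell$. The leaf through a point of $L$ is therefore its orbit under the flow of $\ell$, namely the circle
\[
[e^{-is}z_0:e^{is}z_1:z_2:\dots:z_n],\qquad s\in\RR.
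\]
The function $z_0z_1/z_2^2$ is non-zero on $L$ and constant on each such circle, and $\phi$ changes its sign. Hence $\phi(x)$ is not on the leaf through $x$.
\end{proof}

\subsection{A hypersurface without approximate intersection points}

We will build a hypersurface on which nearly every leaf is shifted by exactly one half in one direction while it travels half-way around another. The shift is the derivative of an area, and a periodic function cannot have derivative $\pm\frac12$ without corners. The next lemma shows that a smooth surface can produce these corners.

\begin{lemma}\label{lem:corner}
There is a continuous function $P(\theta,x)$ on $(\RR/\ZZ)^2$ with the following properties.
\begin{enumerate}
\item $P(\theta+\frac12,x)=P(\theta,x)$, and $P(\theta,\frac14)$ does not depend on $\theta$.
\item $P$ is smooth except at the eight points with $\theta\in\frac18+\frac14\ZZ$ and $x\in\{0,\frac12\}$.
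\item The graph $\{p=P(\theta,x)\}$ is a smooth surface. Over the eight exceptional points, its tangent plane is $\{dx=0\}$.
\item $\int_0^{1/2}P(\theta,x)\,d\theta=\frac12\dist(x,\ZZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(\tau,x)$ be the unique real solution of
\[
q^3+\tau^2q=x .
\]
It is continuous, odd in $x$, and smooth away from the origin. Its graph is the smooth surface $x=q^3+\tau^2q$, whose tangent plane at the origin is $\{dx=0\}$. For any constant $c$, the same is true near the origin of the graph of $q+cq^2$, because $q\mapsto q+cq^2$ is a local diffeomorphism at $0$.

We have $|q|\leq\min(|x|^{1/3},|x|/\tau^2)$ and $q(\nu\tau,\nu^3x)=\nu q(\tau,x)$ for $\nu>0$. Hence
\[
\int_\RR q(\tau,x)^2\,d\tau=I\,|x|
\]
for a constant $0<I<\infty$. Let $\kappa$ be a smooth function with compact support in $(-\frac18,\frac18)$ that equals $1$ near $0$. For $\tau\neq0$ we can write $q=\tau\,q(1,x/\tau^3)$, where $q(1,-)$ is smooth and vanishes at $0$. So, for $|x|\leq1$ and $\tau$ bounded away from $0$, the function $q^2$ and each of its $x$-derivatives are $O(\tau^{-4})$. It follows that $\int(1-\kappa(\tau))q^2\,d\tau$ is smooth in $x$, and therefore
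\begin{equation}\label{eq:corner}
\int_\RR\kappa(\tau)\,q(\tau,x)^2\,d\tau=I\,|x|+(\text{a smooth function of }x).
\end{equation}

Set $c=1/(2I)$. For $\theta\in[0,\frac12]$ and $|x|\leq\frac12$ define
\[
B(\theta,x)=\kappa(x)\Big[\kappa(\theta-\tfrac18)\,(q+cq^2)(\theta-\tfrac18,x)-\kappa(\theta-\tfrac38)\,q(\theta-\tfrac38,x)\Big],
\]
and extend $B$ with period $\frac12$ in $\theta$ and period $1$ in $x$. The terms linear in $q$ cancel upon integration in $\theta$. By (\ref{eq:corner}), $\int_0^{1/2}B\,d\theta$ is smooth for $x\notin\ZZ$, and it differs from $\frac12|x|$ by a smooth function near $x=0$. Put $P_0(\theta,x)=B(\theta,x)-B(\theta,x-\frac12)$. Then
\[
b(x)=\tfrac12\dist(x,\ZZ)-\int_0^{1/2}P_0(\theta,x)\,d\theta
\]
is smooth, since the corners at $0$ and $\frac12$ cancel. Define $P=P_0+2b$.

Properties (2) and (4) hold by construction. Property (1) holds because $P_0(\theta,\frac14)=0$. Property (3) holds for $P_0$, and it is preserved by the shear $p\mapsto p+2b(x)$.
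\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Let $E$ have coordinates $\theta,x,y\in\RR/\ZZ$ and $p\in\RR/A\ZZ$, where $A>4(1+\max|P|)$. Give it the form $\Omega=dp\wedge d\theta+dx\wedge dy$, and set
\[
\Sigma=\{p=P(\theta,x)\}.
\]
By Lemma \ref{lem:corner}, $\Sigma$ is a closed smooth hypersurface, and $\Sigma\cap\{x=\frac14\}$ is a linear Lagrangian torus.

We first describe the leaves. Where $P$ is smooth,
\[
\Omega|_\Sigma=dx\wedge(dy+\dd_xP\,d\theta),
\]
so along a leaf $x$ is constant and $dy=-\dd_xP\,d\theta$. Over an exceptional point, $\Sigma$ is tangent to $\{dx=0\}$, so the $y$-circle is a closed leaf. There are thus two kinds of leaves.
\begin{enumerate}
\item[(a)] Suppose $x\in\{0,\frac12\}$. A leaf is either one of these circles or disjoint from them. In the second case $\theta$ never takes a value in $\frac18+\frac14\ZZ$. In neither case does the leaf pass near both $\theta=0$ and $\theta=\frac12$.
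\item[(b)] Suppose $x\notin\{0,\frac12\}$. By Lemma \ref{lem:corner}(1) and (4), each time $\theta$ advances by $\frac12$ along the leaf, $y$ changes by $\frac12$ modulo $1$.
\end{enumerate}

Choose a Hamiltonian diffeomorphism $\phi$ that is given near $\Sigma$ by
\[
\phi(\theta,p,x,y)=(\theta+\tfrac12,\;p+\sin2\pi\theta,\;x,\;y).
\]
To obtain one, compose the flow of a function of $\theta$ with the flow of a function of $p$ that is linear on $|p|\leq A/4$.

Suppose that no $\delta$ as in the theorem exists. By compactness, there are points $z_k,z_k'$ on a common leaf with $z_k\to z$ and $z_k'\to\phi(z)$. Both $z$ and $\phi(z)$ then lie in $\Sigma$. Since $P$ has period $\frac12$ in $\theta$, this forces $\sin2\pi\theta(z)=0$. So one of $\theta(z_k)$, $\theta(z_k')$ tends to $0$ and the other to $\frac12$.

For large $k$ the common leaf is therefore of type (b). Between $z_k$ and $z_k'$, the coordinate $\theta$ changes by an odd multiple of $\frac12$ plus an error tending to zero. The function $\dd_xP$ is bounded near $\theta=0$ and $\theta=\frac12$, uniformly in $x$. Hence $y(z_k')-y(z_k)\to\frac12$ in $\RR/\ZZ$. But $y(\phi(z))=y(z)$, and we reach a contradiction.
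\end{proof}

A linear Lagrangian torus in $E$ bounds no non-trivial disks, so its Floer homology is its ordinary homology. Theorem \ref{thm:main} therefore applies to this hypersurface. The points it detects lie on the two levels $x\in\{0,\frac12\}$. Each non-closed leaf there spirals onto two of the closed ones, so every conserved quantity is constant on each of these levels.

\end{document}
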